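\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{LIE ALGEBRAS AND STATIONARY CONFIGURATIONS\\ OF VORTICES OF ARBITRARY SIGNS}
{\bf 1) Reduced phase spaces of the vortex algebra\\
2) The index of stationary configurations\\
3) Solvable problems of stationary rotation}\bigskip

\begin{abstract}
The work~\cite{BBM} identifies the algebra of $n$ vortices on a plane with
$u(p,q)$ and, in the compact case, the reduced phase space with
$\mathbb CP^{n-2}$. We compute the Euler characteristic of the collision-free
reduced phase space for every type $u(p,q)$. From it we obtain an explicit
formula for the signed number of uniformly rotating configurations of each
sense (Proposition~4). It holds for all $n\ge3$ and intensities of any signs,
provided $\sum\Gamma_i\Gamma_j\ne0$ for every subsystem. Zero total intensity
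and neutral subsystems are allowed. Hence every such system has a rotating
configuration, and at least $(n-2)!$ of them if all are nondegenerate. The
bound for a given sense of rotation is attained in every noncompact type. In an
excluded case we construct continua of rotating configurations for all $n=4k+1$.
\end{abstract}

\section{Reduced phase spaces of the vortex algebra}

\subsection{Vortex algebra and stationary configurations}

Consider $n\ge3$ labelled vortices at distinct points $z_k\in\mathbb C$, with
real intensities $\Gamma_k\ne0$. For a subset $B$ of $N=\{1,\dots,n\}$ put
$$
\Gamma_B=\sum_{k\in B}\Gamma_k,\qquad
L_B=\sum_{i<j,\ i,j\in B}\Gamma_i\Gamma_j,\qquad
\Gamma=\Gamma_N,\quad L=L_N .
$$
The same subscript notation is used for other sums. A nonempty subsystem $B$ is
{\it neutral} if $\Gamma_B=0$. The intensities are {\it non-resonant} if
\begin{equation}\label{nr}
L_B\ne0\qquad\mbox{for all } B\subset N \mbox{ with } |B|\ge2 .
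\end{equation}
This excludes finitely many quadrics. The same condition appears in the study
of equilibria in bounded domains~\cite{Kuhl}.

For $\Gamma\ne0$ restrict the moment $I=\sum\Gamma_k|z_k|^2$ to the subspace
$V=\{\sum\Gamma_kz_k=0\}$, and let $(p,q)$ be its signature. Bolsinov, Borisov
and Mamaev~\cite{BBM} showed that the mutual distances and areas generate the
Lie algebra $u(p,q)$; see also~\cite{Ohsawa}. The reduced phase spaces with
$I\neq0$ are its orbits
$$
\mathcal O_\pm=\{\pm I>0\}\subset\mathbb P(V).
$$
For a compact algebra one of them is $\mathbb CP^{n-2}$ and the other is empty.

A configuration rotates about the origin with angular velocity
$\lambda/2\pi\neq0$ when
\begin{equation}\label{re}
\sum_{j\ne k}\frac{\Gamma_j}{z_k-z_j}=\lambda\bar z_k,\qquad k=1,\dots,n .
\end{equation}
We call such configurations {\it stationary}. A dilation reduces $\lambda$ to
$\pm1$, the {\it sense} of rotation. Solutions of~\eqref{re} are counted up to
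rotation. A solution is {\it nondegenerate} if the kernel of the linearized
system is spanned by $i{\bf z}$. Reversing all intensities reverses the sense,
so we may assume $\Gamma\ge0$.

It was proposed in~\cite{BBM} to study stationary configurations as critical
points on the orbit, and the number of collinear ones was expected to depend on
the type of the algebra. For intensities of one sign, Morse theory gives lower
bounds on the number of solutions (Palmore~\cite{Palmore},
Roberts~\cite{Roberts}). For mixed signs, O'Neil~\cite{ONeil} counted equilibria
and translating configurations and gave bounds for collinear rotating ones, and
special four-vortex families have been classified~\cite{HRS}. Xue~\cite{Xue}
recently proved that for generic intensities of any signs there are at most
$n^{2n}$ solutions. We know of no general existence theorem or lower bound for
mixed signs. The difficulties are that the Hamiltonian is unbounded in both
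directions and that the orbit is usually noncompact.

\subsection{Collision strata and the Euler characteristic}

For $\beta\in\mathbb R^n$ put $J_\beta=\sum\beta_k|z_k|^2$ and
$$
U_\beta=\{[{\bf z}]\in\mathbb CP^{n-1}:\ J_\beta({\bf z})>0,\ z_i\ne z_j
\mbox{ for } i\ne j\}.
$$
We write $[\,\cdot\,]$ also for the truth value, $1$ or $0$, of an inequality,
and define
\begin{equation}\label{nu}
\nu(\beta)=\#\{k:\ \beta_N>\beta_k\}-(n-1)\,[\beta_N>0].
\end{equation}

{\bf Proposition 1.} {\it For every $\beta$,
$$
\chi(U_\beta)=(-1)^n(n-2)!\;\nu(\beta).
$$
If $\Gamma\ne0$ and $\beta=\pm(\Gamma_1,\dots,\Gamma_n)$, this number is also
the Euler characteristic of the collision-free part of $\mathcal O_\pm$.}

{\it Proof.}
These spaces are even-dimensional semialgebraic manifolds. By Poincar\'e
duality we may use the Euler characteristic with compact supports $\chi_c$,
which is additive.

For a partition $\pi$ of $N$ let $X_\pi\subset\mathbb C^n$ be the subspace where
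the coordinates within each block coincide. By M\"obius
inversion~\cite{Stanley}, the indicator of the collision-free set is
$\sum_\pi\mu(\pi){\bf 1}_{X_\pi}$, where
$$
\mu(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)! .
$$
The sum of $\mu$ over all partitions of an $m$-element set is $1$ for $m\le1$
and $0$ for $m\ge2$.

On $X_\pi$ the form $J_\beta$ is diagonal with coefficients $\beta_B$,
$B\in\pi$. Let $r(\pi)$ be the number of positive ones. Projection to the
positive subspace fibres $\mathbb P(X_\pi)\cap\{J_\beta>0\}$ over
$\mathbb CP^{r(\pi)-1}$, and the fibre is an open convex set of even dimension.
So this set has $\chi_c=r(\pi)$. Therefore
$$
\chi(U_\beta)=\sum_\pi\mu(\pi)r(\pi)
=\sum_{B:\ \beta_B>0}(-1)^{|B|-1}(|B|-1)!
\sum_{\pi'\ {\rm of}\ N\setminus B}\mu(\pi').
$$
Only $B=N$ and $B=N\setminus\{k\}$ contribute, and this gives the formula.

For $\mathcal O_\pm$ use the orthogonal decomposition
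$X_\pi=\mathbb C(1,\dots,1)\oplus(X_\pi\cap V)$. Passing to $X_\pi\cap V$ lowers
every $r(\pi)$ by the same number $[\beta_N>0]$. Since $\sum\mu(\pi)=0$, the
result is unchanged. $\blacksquare$

{\bf Remark 1.} {\it The invariant~\eqref{nu} is not determined by the Lie
algebra. The intensities $(1,1,-3/4)$ and $(1,1,-3/2)$ both give $u(1,1)$, but
the collision-free part of $\mathcal O_+$ has Euler characteristic $-1$ for the
first and $1$ for the second.}

\section{The index of stationary configurations}

\subsection{Stationary configurations as critical points}

Let $L\neq0$, and fix $\lambda=\pm1$. We embed~\eqref{re} in the family
\begin{equation}\label{eps}
\Gamma_k\sum_{j\ne k}\frac{\Gamma_j}{z_k-z_j}=b_k\bar z_k,\qquad
b_k=\lambda\Gamma_k-\varepsilon,\quad \varepsilon\ge0 .
\end{equation}
Multiplying by $z_k$ and summing gives $\sum b_k|z_k|^2=L$. Put
$\beta=\beta(\varepsilon)=({\rm sign}\,L)\,b$, and consider on $U_\beta$ the
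function
\begin{equation}\label{f}
f_\varepsilon=\sum_{i<j}\Gamma_i\Gamma_j\ln|z_i-z_j|^2-L\ln J_\beta .
\end{equation}
For a representative with $J_\beta=|L|$, the equation $df_\varepsilon=0$ is
exactly~\eqref{eps}. So solutions up to rotation correspond one-to-one to
critical points of $f_\varepsilon$.

The two notions of nondegeneracy agree. Indeed, \eqref{eps} describes the
critical points of
$\Phi=\sum\Gamma_i\Gamma_j\ln|z_i-z_j|^2-\sum b_k|z_k|^2$, and when
$J_\beta({\bf z})=|L|$ we have
$$
\Phi(e^t{\bf z})=f_\varepsilon({\bf z})+L(2t-e^{2t})+{\rm const}.
$$

A real 1-form with a compact set of zeros has a Poincar\'e--Hopf
{\it total index}. We use its standard properties~\cite{Milnor}.
\begin{itemize}
\item[1)] It is constant in a continuous family whose zeros stay in a fixed
compact set, and it vanishes if there are no zeros.
\item[2)] For the differential of a Morse function it is the sum of $(-1)^m$
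over the critical points, where $m$ is the Morse index.
\item[3)] For the differential of a function that is proper, is bounded below
and has a compact critical set, it is the Euler characteristic of the manifold.
\end{itemize}
The total index of $df_0$ will be denoted by ${\rm Ind}_\lambda$.

{\bf Remark 2.} {\it For $\Gamma\ne0$ all critical points of $f_0$ lie in
$\mathbb P(V)$, where $f_0$ is the reduced Hamiltonian up to an affine change.
The two transverse directions, which move the centre of vorticity, add a
definite block to the Hessian. So ${\rm Ind}_\lambda$ is the signed number of
equilibria of the reduced system on one of the orbits $\mathcal O_\pm$.
The space $U_\beta$ has the advantage of being defined for $\Gamma=0$ too.}

\subsection{Complex interaction coefficients}

Real coefficients $\Gamma_i\Gamma_j$ of mixed signs cannot be deformed to
coefficients of one sign without crossing the resonances. Complex coefficients
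can go around them. For complex $a_{ij}=a_{ji}$ and $c$ consider on $U_\beta$
the form
$$
\theta_{a,c}={\rm Re}\Bigl(\sum_{i<j}a_{ij}\,\partial\ln\frac{|z_i-z_j|^2}{|{\bf z}|^2}
+c\,\partial\ln\frac{J_\beta}{|{\bf z}|^2}\Bigr),\qquad
|{\bf z}|^2=\sum|z_k|^2 .
$$
Put $a_B=\sum_{i<j,\ i,j\in B}a_{ij}$. Let $\mathcal P$ be the set of pairs
$(a,c)$ such that $c\ne0$ and $a_B\ne0$ whenever $|B|\ge2$.

{\bf Proposition 2.} {\it Suppose $\beta_B\ne0$ for all nonempty $B$. Then for
every $(a,c)\in\mathcal P$ the zero set of $\theta_{a,c}$ is compact, and the
total index equals $\chi(U_\beta)$.}

{\it Proof.}
The real part of a $(1,0)$-form vanishes only where the form does. So with
$|{\bf z}|=1$ the zeros are given by
\begin{equation}\label{zero}
\sum_{j\ne k}\frac{a_{kj}}{z_k-z_j}+\frac{c}{J_\beta}\,\beta_k\bar z_k
=(a_N+c)\,\bar z_k .
\end{equation}
Take a sequence of zeros whose parameters converge in $\mathcal P$. We may
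assume that ${\bf z}$ converges to a unit vector. Divide $N$ into blocks $B$ of
points with a common limit $z_B^*$.

Sum~\eqref{zero} over a block. The internal terms cancel and the external ones
are bounded, so
$$
\frac{c}{J_\beta}\sum_{k\in B}\beta_k\bar z_k=O(1).
$$
For some block $z_B^*\ne0$, and then the sum tends to
$\beta_B\bar z_B^*\ne0$. Hence $J_\beta$ stays away from zero.

Now multiply~\eqref{zero} by $z_k-z_B^*$ and sum over any block. The internal
terms give $a_B$, and all the others tend to zero. Hence $a_B\to0$, so the block
has one element. The limit therefore belongs to $U_\beta$.

Thus the zeros stay in a compact set while the parameters run through a compact
subset of $\mathcal P$. The set $\mathcal P$ is the complement of finitely many
complex hyperplanes, so it is path-connected and the total index is constant on
it. At $a_{ij}=c=-1$ we have $2\theta_{a,c}=dF$, where
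$$
F=-\sum_{i<j}\ln\frac{|z_i-z_j|^2}{|{\bf z}|^2}-\ln\frac{J_\beta}{|{\bf z}|^2}.
$$
Each term is bounded below, and $F\to+\infty$ at the boundary of $U_\beta$. The
total index is therefore $\chi(U_\beta)$. $\blacksquare$

{\bf Remark 3.} {\it Critical points of products of complex powers of linear
functions are counted by an Euler characteristic in the work of
Varchenko~\cite{Varchenko} and of Orlik and Terao~\cite{OT}. Proposition~2
adapts this idea to a problem with the non-holomorphic term $J_\beta$. Here the
local indices take both signs.}

\subsection{Neutral subsystems}

Proposition~2 does not apply to~\eqref{re} when some subsystem is neutral. Such
a subsystem can leave for infinity, like a fast dipole on a large circle. We
show that this does not happen for the sign of $\varepsilon$ chosen
in~\eqref{eps}.

{\bf Proposition 3.} {\it For non-resonant intensities there is
$\varepsilon_0>0$ such that all solutions of~\eqref{eps} with
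$0\le\varepsilon\le\varepsilon_0$ lie in one compact set of collision-free
configurations.}

{\it Proof.}
Otherwise there is a sequence of solutions with $\varepsilon\to0$ that leaves
every such compact set. We may assume that each $z_k$ and each $z_i-z_j$ has a
limit in $\mathbb C\cup\{\infty\}$. The classes of the relation $z_i-z_j\to0$
are called clusters.

For a cluster $B$ let $Z$ be the position of one of its vortices, and put
$$
u_k=z_k-Z\quad(k\in B),\qquad P=\sum_{k\in B}b_ku_k,\qquad
g(w)=\sum_{j\notin B}\frac{\Gamma_j}{Z+w-z_j}.
$$
Then $u_k\to0$ and $P\to0$. The function $g$ is holomorphic and uniformly
bounded in a fixed small disc about $w=0$. For $h$ holomorphic in this disc,
multiply the $k$th equation by $h(u_k)$ and sum over $B$:
\begin{equation}\label{loop}
\sum_{i<j}\Gamma_i\Gamma_j\frac{h(u_i)-h(u_j)}{u_i-u_j}
+\sum_k\Gamma_kh(u_k)g(u_k)=\sum_kb_k(\bar Z+\bar u_k)h(u_k).
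\end{equation}
The choices $h=1$ and $h=w$ give
\begin{align}
\sum_{k\in B}\Gamma_kg(u_k)&=b_B\bar Z+\bar P,\label{A}\\
\bar ZP&=L_B+o(1).\label{B}
\end{align}

If $Z$ is bounded, \eqref{B} gives $L_B=0$, so $B$ is a single vortex. Hence
some cluster tends to infinity.

For every cluster tending to infinity, \eqref{A} gives $b_B\to0$, that is,
$\Gamma_B=0$. Consequently
$$
b_B=-|B|\,\varepsilon,\qquad L_B=-\frac12\sum_{k\in B}\Gamma_k^2<0 .
$$
Fix such a cluster. Any other cluster either recedes from it or stays at a
bounded distance. In the second case it also tends to infinity, so it is neutral
and shrinks to a point. In both cases its contribution to $g$ tends to zero.
Thus $g\to0$ uniformly in the disc, and $g'\to0$ in a smaller disc.
Equation~\eqref{A} now gives $\varepsilon Z\to0$.

Take $h=g-g(0)$ in~\eqref{loop}. It gives $\bar Z\sum b_kh(u_k)\to0$. Since
$\Gamma_B=0$ and $\lambda\Gamma_k=b_k+\varepsilon$,
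$$
\lambda\sum_{k\in B}\Gamma_kg(u_k)
=\sum_{k\in B}b_kh(u_k)+\varepsilon\sum_{k\in B}h(u_k)=o(1/|Z|).
$$
Multiplying~\eqref{A} by $Z$ and using~\eqref{B}, we obtain
$$
-|B|\,\varepsilon|Z|^2+L_B\to0 .
$$
This is impossible, because $\varepsilon\ge0$ and $L_B<0$. $\blacksquare$

{\bf Remark 4.} {\it The step for bounded clusters is the vortex version of
Shub's lemma, due to Roberts~\cite{Roberts}. The argument at infinity does not
use~\eqref{nr}. So the solutions of~\eqref{re} with $\lambda=\pm1$ form a bounded
set for arbitrary nonzero intensities.}

\subsection{Existence and number of stationary configurations}

We can now state the main result. Let $n_+$ and $n_-$ be the numbers of
positive and negative intensities.

{\bf Proposition 4.} {\it Let $n\ge3$, and let the intensities be non-resonant,
with $\Gamma\ge0$. Then the stationary configurations of sense $\lambda=\pm1$
form a compact set, and
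\begin{equation}\label{main}
{\rm Ind}_\lambda=(-1)^n(n-2)!\;\nu_\lambda ,
\end{equation}
where}
$$
\begin{array}{l|c|c}
 & \nu_+ & \nu_-\\ \hline
L>0 & 1 & 0\\
L<0,\ \Gamma>0 & \#\{k:\Gamma_k\ge\Gamma\} & 1-\#\{k:\Gamma_k>\Gamma\}\\
\Gamma=0 & 1-n_- & 1-n_+
\end{array}
$$
{\it In particular:}
\begin{itemize}
\item[1)] {\it A stationary configuration always exists. One of sense $\lambda$
exists whenever $\nu_\lambda\ne0$.}
\item[2)] {\it If those of sense $\lambda$ are nondegenerate, there are at least
$(n-2)!\,|\nu_\lambda|$ of them.}
\item[3)] {\it If all are nondegenerate, there are at least $(n-2)!$ in total,
and at least $(n-2)\,(n-2)!$ when $\Gamma=0$.}
\end{itemize}

{\it Proof.}
Compactness is Proposition~3 with $\varepsilon=0$. By the same proposition, the
solutions of~\eqref{eps} satisfy $J_{\beta(0)}=|L|+O(\varepsilon)$. So for small
$\varepsilon\ge0$ all critical points of $f_\varepsilon$ lie in one compact
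subset of $U_{\beta(0)}$. A fixed compact neighbourhood of this subset is
contained in $U_{\beta(\varepsilon)}$ for all small $\varepsilon$. Hence the
total index of $df_\varepsilon$ equals ${\rm Ind}_\lambda$.

For small $\varepsilon>0$ all the sums
$\beta_B=\pm(\lambda\Gamma_B-|B|\varepsilon)$ are nonzero. Moreover,
$df_\varepsilon=2\theta_{a,c}$ with $a_{ij}=\Gamma_i\Gamma_j$ and $c=-L$, and
this pair belongs to $\mathcal P$ by~\eqref{nr}. Propositions~1 and~2
give~\eqref{main} with $\nu_\lambda=\nu(\beta(\varepsilon))$.

It remains to evaluate~\eqref{nu}. We use the identity
$\Gamma^2=2L+\sum\Gamma_k^2$. If $L>0$, it gives $\Gamma>|\Gamma_k|$ for all
$k$. Here $\beta_k=\lambda\Gamma_k-\varepsilon$, so $\nu_+=n-(n-1)=1$ and
$\nu_-=0$. If $L<0$, which includes the case $\Gamma=0$, then
$\beta_k=-\lambda\Gamma_k+\varepsilon$ and
$$
\nu_\lambda=\#\{k:\ \lambda\Gamma_k\ge\lambda\Gamma\}-(n-1)\,[\lambda\Gamma\le0].
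$$
This yields the last two rows.

The numbers $\nu_\pm$ never vanish together. In the second row $\nu_+=0$ implies
$\nu_-=1$, and in the third row $\nu_++\nu_-=2-n$. Statements 1)--3) now follow
from the properties of the total index. $\blacksquare$

{\bf Remark 5.} {\it The compact cases of~\cite{BBM} are those in which all
intensities have one sign, or one intensity is opposite to the rest and
outweighs their sum. They are automatically non-resonant and give
$(\nu_+,\nu_-)=(1,0)$. For intensities of one sign the Morse
inequalities~\cite{Palmore,Roberts} give more than~\eqref{main}. The new
information concerns mixed signs.}

{\bf Remark 6.} {\it Let $L<0<\Gamma$. Unless exactly one intensity exceeds
$\Gamma$, some configuration rotates against the total circulation. Note also
that, by~\cite{Xue} and Proposition~4, the set of stationary configurations is
finite and nonempty for generic intensities of any signs.}

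\section{Solvable problems of stationary rotation}

\subsection{Intensities for which the bound is attained}

We add weak vortices one at a time, as Xia~\cite{Xia} did with small masses in
celestial mechanics. For a solution of~\eqref{re} put
$\phi(z)=\sum\Gamma_j/(z-z_j)$. A root of $\phi(z)=\lambda\bar z$ is a
{\it stagnation point}. It is a {\it saddle} if $|\phi'(z)|>|\lambda|$.

{\bf Proposition 5.} {\it For all $p,q\ge1$ there are non-resonant intensities
of type $u(p,q)$, with $n=p+q+1$, for which $\nu_-=1$ and there are exactly
$(n-2)!$ stationary configurations of sense $-1$. All of them are
nondegenerate.}

{\it Proof.}
We construct by induction non-resonant systems of $m$ vortices with no neutral
subsystems and with exactly $(m-2)!$ configurations of negative sense. Each
configuration will be nondegenerate and will have exactly $m-1$ stagnation
points, all saddles.

{\it Three vortices.} Take the intensities $(1,1,-3/4)$, of type $u(1,1)$. Here
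$\Gamma=5/4$, $L=-1/2$ and $\nu_-=1$. Non-collinear stationary triangles are
equilateral and rotate in the sense of $\Gamma$~\cite{Synge}. For collinear
positions $-1,1,x$, with the centre of rotation left free, the equations become
$$
\lambda=\frac12+\frac{3}{4(x^2-1)},\qquad \frac{5x}{4(x^2-1)}=\lambda x .
$$
So either $x^2=2$ and $\lambda=5/4$, or $x=0$ and $\lambda=-1/4$. Only the last
configuration has negative sense.

Its linearized system is $M\xi+\lambda\bar\xi=0$, where
$(M\xi)_k=\sum_j\Gamma_j(\xi_k-\xi_j)/(z_k-z_j)^2$. The real matrix $M$ has trace
$1$ and the eigenvalues $0$ and $\lambda$, so its third eigenvalue is
$5/4\ne\pm\lambda$. Hence the configuration is nondegenerate.

Its stagnation points satisfy
$$
\frac{2z^2}{z^2-1}=\frac{3-|z|^2}{4},
$$
so $z^2$ is real. For $0<z^2<1$ the two sides have opposite signs, and for
$z^2>1$ the left side exceeds $2$. For $z^2=-s<0$ we get $s=2\sqrt3-3<1$. At
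these two points
$$
\phi'=-\frac{2(1-s)}{(1+s)^2}-\frac3{4s},
$$
so both are saddles.

{\it Adding a vortex.} Fix $\lambda=-1$ and add a vortex of small intensity
$\delta\ne0$, of either sign. The new system is non-resonant and has no neutral
subsystems.

As $\delta\to0$ its solutions stay in a compact collision-free set. To see this,
use the clusters from the proof of Proposition~3, with $\varepsilon=0$.
By~\eqref{A}, a cluster tending to infinity has $\Gamma_B\to0$, so it consists of
the new vortex alone. Its equation $g(0)=\lambda\bar Z$ then fails. By~\eqref{B},
a bounded cluster contains at most one old vortex. If it also contained the new
one, the equation of the new vortex would have exactly one unbounded term.

Every limit is therefore an old configuration together with one of its
stagnation points. There are $(m-1)!$ such pairs. Fix the argument of an old
vortex with $z_k\ne0$ and drop its tangential equation. That equation follows
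from the others, because for every configuration
$$
{\rm Im}\sum_k\Gamma_kz_k\Bigl(\sum_{j\ne k}\frac{\Gamma_j}{z_k-z_j}
-\lambda\bar z_k\Bigr)=0 .
$$
At $\delta=0$ the linearization of the remaining system is block triangular. The
old block is invertible by nondegeneracy. The new block
$w\mapsto\phi'w-\lambda\bar w$ is invertible at a saddle. By the implicit
function theorem, each pair gives exactly one solution, and it is nondegenerate.

We count the new stagnation points. Outside a small disc about $z_{m+1}$ the
other $m-2$ saddles persist, and no further roots appear. Inside the disc put
$w=z-z_{m+1}$. The equation reads
$$
\sigma w-\lambda\bar w+O(|w|^2)+\delta/w=0,
$$
where $\sigma$ tends to a number $\sigma_0$ with $|\sigma_0|>|\lambda|$. So
$|w|^2$ is comparable to $|\delta|$. With $w=|\delta|^{1/2}u$ the limiting
equation is
$$
\sigma_0u^2-\lambda|u|^2=-{\rm sign}\,\delta .
$$
By the contraction principle it determines $u^2\ne0$ uniquely. At its two roots
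$\phi'$ has the limit $2\sigma_0-\lambda\bar u/u$, whose modulus exceeds
$|\lambda|$. So these roots are simple and persist as saddles. This gives $m$
saddles in all, and completes the induction.

Small additions preserve $L<0$ and $\Gamma>\max\Gamma_k$, hence $\nu_-=1$. The
sign of $\delta$ decides whether $p$ or $q$ increases, so every noncompact type
is reached. $\blacksquare$

\subsection{Resonant intensities and continuous families}

For four vortices the number of stationary configurations is always
finite~\cite{Yu}. For the five intensities $(1,1,1,1,-1/2)$,
Roberts~\cite{Roberts99,Roberts} found a continuum of centred rhombi. This is the
example that shows the need for genericity in~\cite{Xue,YuZhu}, and we know of no
earlier one with $n>5$. We show that it is the first member of an infinite
series. The vortices lie on two perpendicular lines, as in the configurations of
identical vortices studied in~\cite{ABB}.

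{\bf Proposition 6.} {\it For every $k\ge1$, the system of $4k$ vortices of
intensity $1$ and one vortex of intensity $-1/2$ has a one-parameter family of
pairwise non-similar stationary configurations.}

{\it Proof.}
Let $\sigma_i=-1$ for $1\le i\le k$ and $\sigma_i=1$ for $k<i\le2k$. For real
$v_1<\dots<v_{2k}$ consider the energy of Stieltjes type
$$
W=-\sum_{i<j}\ln(v_j-v_i)+\frac12\sum_i\sigma_iv_i .
$$
It is invariant under common translations, since $\sum\sigma_i=0$. Also
$\sum\sigma_iv_i\ge v_{2k}-v_1$. So $W\to+\infty$ if the diameter tends to
infinity or a gap tends to zero, and $W$ attains its minimum. At the minimum
\begin{equation}\label{st}
\sum_{j\ne i}\frac1{v_i-v_j}=\frac{\sigma_i}2 .
\end{equation}

Choose any $s\in(v_k,v_{k+1})$. Put the unit vortices at the $4k$ points
$\pm\sqrt{v_i-s}$ and the remaining vortex at the origin. Its equation holds by
symmetry. If $z^2=v_i-s$, then $z$ is real for $\sigma_i=1$ and imaginary for
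$\sigma_i=-1$, so $\bar z=\sigma_iz$. By~\eqref{st}, the left side of~\eqref{re}
at $z$ is
$$
\frac1{2z}-\frac1{2z}+\sum_{j\ne i}\frac{2z}{v_i-v_j}=\sigma_iz=\bar z .
$$
So~\eqref{re} holds with $\lambda=1$. The ratio
$(s-v_1)/(v_{2k}-s)$ of squared distances from the central vortex is strictly
increasing in $s$. Hence the labelled configurations are not similar.
$\blacksquare$

For $k=1$ these are the rhombi of Roberts. For nine vortices one may take
$$
(v_1,\dots,v_4)=(-y,-x,x,y),\qquad x=3-\frac3{\sqrt2},\quad y=3+\frac3{\sqrt2},
\qquad |s|<x .
$$

{\bf Remark 7.} {\it These systems have type $u(4k-1,1)$ and $L\neq0$. At both
ends of the family a resonant triple $(1,1,-1/2)$ collides. So the compactness in
Propositions~3 and~4 can fail when a proper subsystem violates~\eqref{nr}.}

Two questions are left open. First, we do not know whether a stationary
configuration exists for all resonant intensities. These include the systems
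with $\Gamma_k=\pm1$ that contain three vortices of one sign and one of the
other. Second, formula~\eqref{main} counts all planar configurations together.
It does not give the number of collinear ones asked for in~\cite{BBM}, because
the passage to complex coefficients does not preserve collinearity.

\end{document}
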